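\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\dbar}{\bar\partial}
\newcommand{\inp}[2]{\langle #1 , #2 \rangle}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nn}{\mathbb{N}^n}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\spanc}{span}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[A sharp volume bound for the canonical solution operator]{A sharp volume bound for the canonical solution operator to $\bar\partial$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic lower bound, in terms of the volume of the domain, for the largest Hilbert--Schmidt norm of the canonical solution operator to $\dbar$ on $(0,1)$-forms with coefficients in an $N$-dimensional space of holomorphic functions. The bound needs no symmetry, boundary regularity or pseudoconvexity, and it is attained by balls. It follows that in $\Cn$, $n\geq2$, the operator never belongs to a Schatten class $\Sc_p$ with $p\leq 2n$. We prove the same for Hankel operators with nonconstant antiholomorphic symbols on arbitrary bounded domains.
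\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper asks how small the canonical solution operator $S$ to $\dbar$ can be on $(0,1)$-forms with holomorphic coefficients in $L^2(d\mu)$. When the monomials are orthogonal, Haslinger and Lamel \cite[Theorems 3 and 4]{HL} expressed membership of $S$ in the Schatten class $\Sc_p$, and in particular in the Hilbert--Schmidt class, by conditions on the moments of $\mu$. We drop the orthogonality and prove a lower bound which is sharp both in its order and in its constant. It applies to
\begin{itemize}
\item the Bergman space of any bounded open set $\Omega\subset\Cn$, with any integrable weight that is locally bounded away from zero;
\item the closure of the polynomials in $L^2(d\mu)$, if $\mu$ has compact support and point evaluations are locally uniformly bounded on an open set $\Omega$ (for instance the Hardy spaces of the ball and the polydisc);
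\item every measure considered in \cite{HL} for which $S$ is bounded, whether or not its support is compact.
\end{itemize}
For $n\geq 2$ the bound decides the question of Schatten class membership for all $p\leq 2n$.

The operator $S$ is built from the Hankel operators with symbols $\bar z_j$. For $n\geq2$ and nonconstant holomorphic $\varphi$, the Hankel operator $H_{\bar\varphi}$ on the Bergman space of the ball is not in $\Sc_{2n}$ \cite{Zhu90,Zhu91,AFJP}. This cut-off has been studied on strongly pseudoconvex domains \cite{Li,Pe} and on domains of finite type in $\mathbb C^2$ \cite{KLR}. The most general result we know is due to G\"o\u{g}\"u\c{s} and \c{S}ahuto\u{g}lu \cite{GS}, who proved it for bounded pseudoconvex domains with $C^2$ boundary and $\varphi\in C^2(\overline\Omega)$. Without boundary regularity, the Hilbert--Schmidt case was settled on bounded complete Reinhardt domains by Le \cite{Le}; see also \c{C}elik and Zeytuncu \cite{CZ13,CZ17}. Clos \cite{Cl} recently treated the Hilbert--Schmidt case for harmonic symbols on strongly pseudoconvex domains, and Chavan and Yakubovich \cite{CY} obtained the corresponding cut-off for spherical weighted shifts. These results rest either on a smooth boundary or on rotational symmetry.

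In one variable the size of $S$ is governed by area: by the work of Berger and Shaw \cite{BS}, the squared Hilbert--Schmidt norm of $H_{\bar z}$ is at least $\operatorname{area}(\Omega)/\pi$. Our main theorem extends this inequality to $\Cn$. Upper bounds of Putnam type for sums of self-commutators, under an additional commutation hypothesis, are given in \cite{CRS}.

We now fix the setting. Let $\mu$ be a positive Borel measure on $\Cn$, let $\Hc\subset L^2(d\mu)$ be a closed subspace containing the polynomials, and let $\Omega\subset\Cn$ be open and nonempty, with Lebesgue measure $|\Omega|\leq\infty$. We call $(\mu,\Hc,\Omega)$ \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] There is a continuous linear map $f\mapsto\hat f$ from $\Hc$ to $\mathcal O(\Omega)$ such that $\hat f=f$ $\mu$-almost everywhere on $\Omega$, and $\hat q=q$ for polynomials $q$.
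\end{enumerate}
For $a\in\Omega$ and $\alpha\in\Nn$ we can then define $K_{a,\alpha}\in\Hc$ by $\inp{f}{K_{a,\alpha}}=\partial^\alpha\hat f(a)/\alpha!$.
\begin{enumerate}
\item[(A2)] There is a dense subspace $\Dc\subset\Hc$, containing all $K_{a,\alpha}$, such that $z_jf\in\Hc$ and $\widehat{z_jf}=z_j\hat f$ for $f\in\Dc$ and $1\leq j\leq n$.
\end{enumerate}
The first two examples above are plainly admissible with $\Dc=\Hc$. The third is checked in Section~\ref{s:schatten}. If $P$ is the orthogonal projection onto $\Hc$, the canonical solution operator is
\[ S\Big(\sum_j f_j\,d\bar z_j\Big)=\sum_j H_jf_j,\qquad H_jf=(I-P)(\bar z_jf),\qquad f,f_j\in\Dc. \]

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For a finite-dimensional subspace $E\subset\Dc$, let $E_{(0,1)}$ denote the forms with coefficients in $E$, and put
\[ h(E)=\big\|S|_{E_{(0,1)}}\big\|_2^2=\sum_{j=1}^n\big\|H_j|_E\big\|_2^2,\qquad
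\Lambda_N=\sup_{\dim E\leq N}h(E). \]
If $S$ is compact, then $\Lambda_N$ is the sum of the $N$ largest eigenvalues of $\sum_jH_j^*H_j$. The moment sums in \cite[Theorem 4]{HL} are the numbers $h(E)$ for the spaces $E$ of polynomials of bounded degree.

\begin{thm}\label{t:volume}
For every admissible triple,
\begin{equation}\label{e:volume}
\liminf_{N\to\infty}\frac{\Lambda_N}{N^{1-1/n}}\geq\frac n\pi\,|\Omega|^{1/n}.
\end{equation}
Equality holds for the Bergman space of a ball.
\end{thm}

Thus the ball minimizes the left side of \eqref{e:volume} among all domains of given volume and all weights on them. For $n=1$ we recover the Berger--Shaw bound. Next, let $s_1(T)\geq s_2(T)\geq\cdots$ be the approximation numbers of a bounded operator $T$, so that $T\in\Sc_p$ means $\sum_j s_j(T)^p<\infty$.

\begin{thm}\label{t:schatten}
Let $n\geq2$, let $(\mu,\Hc,\Omega)$ be admissible, and suppose that $S$ is bounded. Then
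\begin{equation}\label{e:log}
\liminf_{N\to\infty}\frac1{\log N}\sum_{j=1}^Ns_j(S)^{2n}\geq n\Big(\frac{n-1}{\pi n}\Big)^n|\Omega|.
\end{equation}
In particular $S\notin\Sc_p$ for $0<p\leq2n$. For the Bergman space of a ball, $S\in\Sc_p$ for all $p>2n$.
\end{thm}

We do not claim that the constant in \eqref{e:log} is optimal, and for $p>2n$ we give no criterion beyond that of \cite{HL}.

On bounded domains the cut-off holds for each symbol separately. Write $K_a=K_{a,0}$. If $\varphi$ is holomorphic and $\varphi K_a\in L^2(d\mu)$ for all $a$, then $H_{\bar\varphi}f=(I-P)(\bar\varphi f)$ is densely defined on the span of the $K_a$.

\begin{thm}\label{t:hankel}
Let $\Omega\subset\Cn$ be any bounded domain, and let $\Hc$ be its Bergman space with an integrable weight that is locally bounded away from zero. Let $\varphi\in\mathcal O(\Omega)$ be nonconstant, with $\varphi K_a\in L^2(d\mu)$ for all $a\in\Omega$. If $H_{\bar\varphi}$ is bounded, then there is a $c>0$ such that
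\begin{equation}\label{e:hankel}
\sum_{j=1}^Ns_j(H_{\bar\varphi})^2\geq c\,N^{1-1/n},\qquad N\geq1.
\end{equation}
In particular, if $n\geq2$, then $H_{\bar\varphi}\notin\Sc_p$ for $0<p\leq2n$.
\end{thm}

The condition on $\varphi K_a$ holds whenever $\varphi$ is bounded, so Theorem~\ref{t:hankel} removes both the smoothness and the pseudoconvexity from the theorem of \cite{GS}. It also holds for every $\varphi$ in the unweighted Bergman space of a bounded complete Reinhardt domain, where each $K_a$ is a uniform limit of polynomials. Hence Le's theorem extends from $p=2$ to the optimal range $p\leq2n$. The boundedness of $\Omega$ cannot be omitted, by an example in \cite{CZ17}.

\subsection{Application in the case of orthogonal monomials}
Suppose, as in \cite{HL}, that the monomials are orthogonal in $L^2(d\mu)$, with $c_\alpha^{-1}=\int|z^\alpha|^2d\mu\in(0,\infty)$. Let $\Hc$ be their closed span, and let $\Omega$ be the interior of the set where $\sum_\alpha c_\alpha|z^\alpha|^2$ converges.

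\begin{cor}\label{c:monomial}
The set $\Omega$ is nonempty. If $S$ is bounded, then \eqref{e:volume} holds, and so does \eqref{e:log} when $n\geq2$. Consequently, for $n\geq2$ no measure satisfies the condition of \cite[Theorem 3]{HL} with $p\leq2n$, and no measure satisfies the condition of \cite[Theorem 4]{HL}.
\end{cor}

\subsection{Application in the case of pseudoconvex domains}
On a bounded pseudoconvex domain with Lebesgue measure, the $\dbar$-Neumann operator $N_1$ satisfies $\inp{N_1\omega}{\omega}=\|\dbar^*N_1\omega\|^2$ for $\dbar$-closed forms $\omega$. Its compression to the forms with holomorphic coefficients is therefore $S^*S$, and Theorem~\ref{t:schatten} gives the following.

\begin{cor}
On any bounded pseudoconvex domain in $\Cn$, $n\geq2$, the compression of $N_1$ to the $(0,1)$-forms with holomorphic coefficients is not in $\Sc_n$.
\end{cor}

To prove Theorem~\ref{t:volume}, we compress the coordinate functions to a finite-dimensional space spanned by kernels $K_{a,\alpha}$. We then enlarge the norm of this space until the sum of the self-commutators is uniformly small. The numbers $\Lambda_N$ limit the dimension of the subspace on which the norm has to change, while a heat trace estimate bounds that dimension from below in terms of $|\Omega|$. The form of \eqref{e:volume} was suggested by the isoperimetric inequality for Levi curvatures in \cite{MM}, which is not used in the proof.

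\section{Kernel bases and compressions}

We denote by $P_V$ the orthogonal projection onto a subspace $V$. For a tuple $A=(A_1,\dots,A_n)$ of operators on a finite-dimensional Hilbert space, we put
\[ \|A\|_2^2=\sum_j\|A_j\|_2^2,\qquad M(A)=\sum_j(A_j^*A_j-A_jA_j^*). \]
Note that $\tr M(A)=0$, and that $M(A-a)=M(A)$ for $a\in\Cn$. Set
\[ J_l(a)=\spanc\{K_{a,\alpha}\colon|\alpha|\leq l\},\qquad d_l=\binom{l+n}{n},\qquad r_l=\binom{l+n-1}{n-1}, \]
and $J_{-1}(a)=\{0\}$. Since $\Hc$ contains the polynomials, $\dim J_l(a)=d_l$. We have $d_l=r_0+\dots+r_l$ and $nd_l=(l+n)r_l$.

\begin{lem}\label{l:compress}
Let $W$ be a finite sum of spaces $J_l(a)$, and let $B_j=P_Wz_j|_W$. Then $(B_j-a_j)^*J_l(a)\subset J_{l-1}(a)$ whenever $J_l(a)\subset W$. Moreover,
\begin{align}
\tr\big(P_EM(B)\big)&\leq h(E)\qquad\text{for every subspace }E\subset W,\label{e:trE}\\
\sum_j\big\|(I-P_W)z_j|_W\big\|_2^2&=h(W).\label{e:leak}
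\end{align}
\end{lem}

\begin{proof}
Taking inner products with elements of $\Dc$ and using (A2), we find
\[ P(\bar z_jK_{a,\alpha})=\bar a_jK_{a,\alpha}+K_{a,\alpha-e_j}, \]
where $e_j$ is the $j$th unit multiindex and the last term is absent if $\alpha_j=0$. So $P\bar z_j$ maps $W$ into itself and agrees there with $B_j^*$. This gives the first assertion. For $f\in W$ it also gives
\[ \|H_jf\|^2=\|z_jf\|^2-\|B_j^*f\|^2=\|(I-P_W)z_jf\|^2+\|B_jf\|^2-\|B_j^*f\|^2. \]
Now sum over $j$ and over an orthonormal basis of $E$, respectively of $W$.
\end{proof}

\begin{lem}\label{l:flag}
Let $V_{-1}\subset V_0\subset\dots\subset V_m$ be subspaces with $A_j^*V_l\subset V_{l-1}$ for all $j$ and $0\leq l\leq m$. Then, for $0\leq l\leq m$,
\[ \|A^*P_{V_l}\|_2\leq\|AP_{V_{l-1}}\|_2,\qquad
\|AP_{V_l}\|_2^2\leq\|AP_{V_{-1}}\|_2^2+\sum_{i=0}^l\tr\big(P_{V_i}M(A)\big). \]
\end{lem}

\begin{proof}
The first inequality holds because $A_j^*P_{V_l}=(A_jP_{V_{l-1}})^*P_{V_l}$. The second follows by induction, since $\|AP_{V_l}\|_2^2=\|A^*P_{V_l}\|_2^2+\tr(P_{V_l}M(A))$.
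\end{proof}

\section{A change of norm and its diagonalization}

Let $B$ be an $n$-tuple of operators on a finite-dimensional Hilbert space $W$. Given a self-adjoint $G\geq I$, put $B_j'=G^{1/2}B_jG^{-1/2}$, and choose an orthonormal basis with $Gv_p=e^{x_p}v_p$, where $x_p\geq0$. We write
\[ b_{pq}=\sum_j|\inp{B_jv_q}{v_p}|^2,\qquad b'_{pq}=\sum_j|\inp{B'_jv_q}{v_p}|^2=e^{x_p-x_q}b_{pq}. \]
For $\sigma\geq0$, let $\Pi_\sigma$ be the projection onto the span of the $v_p$ with $x_p>\sigma$. Let $\Delta_\sigma$ be the set of ordered pairs $(p,q)$ for which exactly one of $x_p$, $x_q$ exceeds $\sigma$.

\begin{prop}\label{p:norm}
For every $\tau>0$ there is a $G\geq I$ such that $M(B')\leq\tau I$ and, for all $\sigma\geq0$,
\begin{equation}\label{e:monotone}
\tr\big(\Pi_\sigma M(B)\big)=\tau\rank\Pi_\sigma+\sum_{\Delta_\sigma}|b_{pq}-b'_{pq}|.
\end{equation}
\end{prop}

The functional in the proof is the norm function of Kempf and Ness \cite{KN}, twisted by a determinant as in King \cite{Ki}; we minimize it under a one-sided constraint. The identity \eqref{e:monotone} is a quantitative relative of the intertwining argument of \cite{BS}.

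\begin{proof}
On the set $\{G\geq I\}$ the function
\[ \mathcal E(G)=\sum_j\tr(GB_jG^{-1}B_j^*)+\tau\log\det G \]
is continuous, and it is at least $\tau\log\|G\|$. Hence it has a minimizer $G$. For self-adjoint $X$ and small real $u$, put $G_u=G^{1/2}(I+uX)G^{1/2}$. Then
\[ \mathcal E(G_u)=\sum_j\tr\big((I+uX)B_j'(I+uX)^{-1}B_j'^*\big)+\tau\log\det G+\tau\log\det(I+uX), \]
and the derivative at $u=0$ equals $\tr\big(X(\tau I-M(B'))\big)$. If $X\geq0$, then $G_u\geq I$ for $u\geq0$, so this derivative is nonnegative. Therefore $M(B')\leq\tau I$. If $X=\Pi_\sigma$, then $G_u\geq I$ for small $u$ of either sign, so the derivative vanishes:
\[ \tr\big(\Pi_\sigma M(B')\big)=\tau\rank\Pi_\sigma. \]
Finally, $\inp{M(B)v_q}{v_q}=\sum_p(b_{pq}-b_{qp})$, and so
\[ \tr\big(\Pi_\sigma M(B)\big)=\sum_{x_p\leq\sigma<x_q}(b_{pq}-b_{qp}). \]
The same formula holds for $B'$. For the pairs in this sum we have $b'_{pq}\leq b_{pq}$ and $b'_{qp}\geq b_{qp}$. Subtracting the two formulas gives \eqref{e:monotone}.
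\end{proof}

\section{Heat traces}

For an $n$-tuple $A$ on a finite-dimensional space, $\zeta\in\Cn$ and $t>0$, we define
\begin{align*}
Y(A,\zeta)&=\frac12\sum_j\big((A_j-\zeta_j)^*(A_j-\zeta_j)+(A_j-\zeta_j)(A_j-\zeta_j)^*\big)\\
&=\sum_j\big((\operatorname{Re}A_j-\operatorname{Re}\zeta_j)^2+(\operatorname{Im}A_j-\operatorname{Im}\zeta_j)^2\big)
\end{align*}
and $Z_t(A,\zeta)=\tr e^{-tY(A,\zeta)}$. We need three facts about these traces. The first is the diamagnetic inequality for a constant matrix connection (see \cite{HSU}), and we include its short proof.

\begin{lem}\label{l:dia}
If $A$ acts on a space of dimension $D$, then
\[ \int_{\Cn}Z_t(A,\zeta)\,dV(\zeta)\leq(\pi/t)^nD. \]
\end{lem}

\begin{proof}
Identify $\zeta$ with $y\in\R^{2n}$, and write $Y(A,\zeta)=\sum_{\nu=1}^{2n}(X_\nu-y_\nu)^2$ with self-adjoint $X_\nu$. By Lie's product formula, the contractions
\[ R_m(y)=\Big(\prod_{\nu}e^{-\frac tm(X_\nu-y_\nu)^2}\Big)^m \]
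converge to $e^{-tY(A,\zeta)}$. Each factor is the expectation of $e^{i\xi(X_\nu-y_\nu)}$, where $\xi$ is a centered Gaussian variable of variance $2t/m$. Using independent variables for the different factors, we obtain $R_m(y)=\mathbb E\,[Ue^{-i\Xi\cdot y}]$. Here $U$ is a random unitary which does not depend on $y$, and the random vector $\Xi$ satisfies $\mathbb E\,e^{-i\Xi\cdot y}=e^{-t|y|^2}$. For $\varepsilon>0$ the function $g(\Xi)=\int e^{-i\Xi\cdot y-\varepsilon|y|^2}dy$ is positive. Hence
\[ \Big|\int\tr R_m(y)\,e^{-\varepsilon|y|^2}dy\Big|=\big|\mathbb E\,[g(\Xi)\tr U]\big|\leq D\,\mathbb E\,g(\Xi)=D\int e^{-(t+\varepsilon)|y|^2}dy. \]
Let $m\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{lem}\label{l:perturb}
If $T$ and $T'$ are linear maps from a Hilbert space of dimension $D$ into another Hilbert space, then
\[ \big|\tr e^{-tT^*T}-\tr e^{-tT'^*T'}\big|\leq\sqrt{tD}\,\|T-T'\|_2. \]
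In particular, $|Z_t(A,\zeta)-Z_t(A',\zeta)|\leq\sqrt{tD}\,\|A-A'\|_2$ for tuples on such a space.
\end{lem}

\begin{proof}
Mirsky's inequality \cite{Mi} states that $\sum_j(s_j(T)-s_j(T'))^2\leq\|T-T'\|_2^2$. Since $s\mapsto e^{-ts^2}$ has Lipschitz constant at most $\sqrt t$, the first claim follows from the Cauchy--Schwarz inequality. For the second, let $T$ be the column formed by the real and imaginary parts of the $A_j-\zeta_j$, and define $T'$ likewise.
\end{proof}

\begin{lem}\label{l:lower}
Let $k>0$ and $a\in\Cn$, and suppose that $M(A)\leq(n/k)I$. Suppose also that $\{0\}=V_{-1}\subset V_0\subset\dots\subset V_m$ are subspaces with $\dim V_l=d_l$ and $(A_j-a_j)^*V_l\subset V_{l-1}$ for $0\leq l\leq m$. Then
\[ Z_t(A,\zeta)\geq e^{-t|\zeta-a|^2}\sum_{l=0}^mr_l\,e^{-t(l+n)/k}. \]
\end{lem}

\begin{proof}
By Lemma~\ref{l:flag}, both $\|(A-a)P_{V_l}\|_2^2$ and $\|(A-a)^*P_{V_l}\|_2^2$ are at most
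\[ \frac nk\sum_{i\leq l}d_i=\sum_{i\leq l}r_i\,\frac{i+n}k. \]
Also $\tr(P_{V_l}(A_j-a_j)^*)=0$, because $(A_j-a_j)^*$ is nilpotent on $V_l$. With $\theta_i=(i+n)/k+|\zeta-a|^2$, we get
\[ \tr\big(P_{V_l}Y(A,\zeta)\big)=\tr\big(P_{V_l}Y(A,a)\big)+|\zeta-a|^2d_l\leq\sum_{i\leq l}r_i\theta_i. \]
Let $r_iy_i$ be the trace of the compression of $Y(A,\zeta)$ to the $r_i$-dimensional space $V_i\ominus V_{i-1}$. We have just shown that all partial sums of $r_i(\theta_i-y_i)$ are nonnegative. By Jensen's inequality and the convexity of the exponential,
\[ Z_t(A,\zeta)\geq\sum_{i=0}^mr_ie^{-ty_i}\geq\sum_{i=0}^mr_ie^{-t\theta_i}+t\sum_{i=0}^me^{-t\theta_i}r_i(\theta_i-y_i). \]
The numbers $e^{-t\theta_i}$ are positive and decreasing, so summation by parts shows that the last sum is nonnegative.
\end{proof}

\section{The volume bound: Proof of Theorem~\ref{t:volume}}\label{s:volume}

We may assume that the lower limit in \eqref{e:volume} is finite. Let $L$ be any larger number, and let $F\subset\Omega$ be compact and nonempty. It suffices to prove that
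\begin{equation}\label{e:goal}
|F|\leq(\pi L/n)^n.
\end{equation}

Let $N\to\infty$ through integers for which $\Lambda_N<LN^{1-1/n}$, and put
\[ \tau=LN^{-1/n},\qquad k=n/\tau,\qquad m=\lfloor k\rfloor. \]
Then $N=(Lk/n)^n$ and $\Lambda_N<\tau N$. If $\dim E\geq N$, the $N$ largest eigenvalues of the form $\sum_j\|H_jf\|^2$ on $E$ account for at least the fraction $N/\dim E$ of its trace $h(E)$. Consequently
\begin{equation}\label{e:hE}
h(E)<\tau\max(N,\dim E)
\end{equation}
for every finite-dimensional $E\subset\Dc$.

Fix $t\geq1$. Choose a finite set $\Sigma\subset F$ such that every point of $F$ lies within distance $1/t$ of $\Sigma$, and such that $\#\Sigma\leq C_Ft^{2n}$, where $C_F$ depends only on $F$. Until the end of Step 4, $t$ and $\Sigma$ are fixed. The symbols $O$ and $o$ refer to $N\to\infty$ and are uniform in $\zeta\in F$. Let
\[ W=\sum_{a\in\Sigma}J_m(a),\qquad\text{so that}\qquad\dim W\leq(\#\Sigma/n!+o(1))\,k^n, \]
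and let $B$ be the tuple of Lemma~\ref{l:compress}. By \eqref{e:trE} and \eqref{e:hE},
\begin{equation}\label{e:small}
\tr\big(P_EM(B)\big)\leq h(E)=O(k^{n-1})\qquad\text{uniformly for }E\subset W.
\end{equation}

\medskip\noindent\emph{Step 1: the size of $B$.} We claim that
\begin{equation}\label{e:size}
\|B\|_2^2=O(k^n).
\end{equation}
This is obvious if $\mu$ has compact support. In general we add the points of $\Sigma$ one at a time. Let $W'$ be the sum of the spaces $J_m(a')$ over the points already added, and suppose that $\|BP_{W'}\|_2^2=O(k^n)$. Let $a$ be the next point. Lemma~\ref{l:flag} applies to $B-a$ and $V_l=W'+J_l(a)$, and with \eqref{e:small} it gives
\[ \|(B-a)P_{V_m}\|_2^2\leq\|(B-a)P_{W'}\|_2^2+(m+1)\,O(k^{n-1}). \]
Since $|a|^2\dim W=O(k^n)$, it follows that $\|BP_{V_m}\|_2^2=O(k^n)$. After $\#\Sigma$ steps we reach \eqref{e:size}.

\medskip\noindent\emph{Step 2: changing the norm and splitting the tuple.} Apply Proposition~\ref{p:norm} to $B$ and $\tau$. By \eqref{e:monotone}, \eqref{e:trE} and \eqref{e:hE},
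\[ \tau\rank\Pi_\sigma+\sum_{\Delta_\sigma}|b_{pq}-b'_{pq}|<\tau\max(N,\rank\Pi_\sigma). \]
Thus, for every $\sigma\geq0$,
\begin{equation}\label{e:rank}
\rank\Pi_\sigma<N,\qquad\sum_{\Delta_\sigma}|b_{pq}-b'_{pq}|<\tau N=O(k^{n-1}).
\end{equation}

Assume $k\geq1$, and put $\eta=k^{-1/2}$ and $\varepsilon=k^{-1/4}$. We claim that some $\sigma\in[0,\varepsilon]$ satisfies
\begin{equation}\label{e:cut}
\sum_{\Delta_\sigma}(b_{pq}+b'_{pq})=O(k^{n-1/4}).
\end{equation}
If $|x_p-x_q|\geq\eta$, then
\[ b_{pq}+b'_{pq}\leq\coth(\eta/2)\,|b_{pq}-b'_{pq}|\leq(3/\eta)\,|b_{pq}-b'_{pq}|. \]
By \eqref{e:rank}, such pairs contribute $O(k^{n-1/2})$ to \eqref{e:cut} for every $\sigma$. If $|x_p-x_q|<\eta$, then $b_{pq}+b'_{pq}\leq4b_{pq}$, and $(p,q)\in\Delta_\sigma$ only for $\sigma$ in an interval of length less than $\eta$. The contribution of these pairs, averaged over $\sigma\in[0,\varepsilon]$, is therefore at most $4(\eta/\varepsilon)\|B\|_2^2=O(k^{n-1/4})$. This proves the claim.

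Fix such a $\sigma$, and write $W^+=\Pi_\sigma W$ and $W^-=W\ominus W^+$. Let $B^+$ be the compression of $B'$ to $W^+$, and let $B^-$ be the compression of the original tuple $B$ to $W^-$. If $x_p,x_q\leq\sigma$, then $|e^{(x_p-x_q)/2}-1|\leq\varepsilon$. So \eqref{e:size} and \eqref{e:cut} give
\[ \|B'-B^+\oplus B^-\|_2^2\leq\sum_{\Delta_\sigma}b'_{pq}+\varepsilon^2\|B\|_2^2=o(k^n). \]
By Lemma~\ref{l:perturb},
\begin{equation}\label{e:split}
Z_t(B',\zeta)=Z_t(B^+,\zeta)+Z_t(B^-,\zeta)+o(k^n).
\end{equation}

\medskip\noindent\emph{Step 3: the lower bound for $B'$.} Given $\zeta\in F$, choose $a\in\Sigma$ with $|\zeta-a|\leq1/t$. We have $M(B')\leq(n/k)I$ and $(B_j'-a_j)^*=G^{-1/2}(B_j-a_j)^*G^{1/2}$. Hence Lemma~\ref{l:lower} applies to $B'$ and the spaces $V_l=G^{-1/2}J_l(a)$. Using $r_l\geq l^{n-1}/(n-1)!$ and passing from a Riemann sum to an integral, we obtain
\begin{equation}\label{e:lower}
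Z_t(B',\zeta)\geq\big(\kappa(t)t^{-n}-o(1)\big)k^n,\qquad
\kappa(t)=e^{-1/t}\int_0^t\frac{u^{n-1}e^{-u}}{(n-1)!}\,du.
\end{equation}
Note that $\kappa(t)\to1$ as $t\to\infty$.

\medskip\noindent\emph{Step 4: the upper bounds for $B^+$ and $B^-$.} By Lemma~\ref{l:dia} and \eqref{e:rank},
\begin{equation}\label{e:plus}
\int_FZ_t(B^+,\zeta)\,dV(\zeta)\leq(\pi/t)^nN=\Big(\frac{\pi L}{nt}\Big)^nk^n.
\end{equation}

To treat $B^-$, choose $\delta>0$, depending only on $F$ and $\Omega$, such that the closed $\delta$-neighborhood $F_\delta$ of $F$ lies in $\Omega$. The restriction map $\Hc\to L^2(F_\delta,d\mu)$ is compact, by (A1), Montel's theorem and the finiteness of $\mu$. So there is a subspace of $\Hc$ of finite codimension $c_0$, independent of $N$ and $\zeta$, on which $\int_{F_\delta}|f|^2d\mu\leq\frac12\|f\|^2$. For $f$ in this subspace and $\zeta\in F$,
\begin{equation}\label{e:far}
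\int|z-\zeta|^2|f|^2\,d\mu\geq\tfrac12\delta^2\|f\|^2.
\end{equation}

Define $T,T'\colon W^-\to L^2(d\mu)^n$ by $Tf=((B_j^--\zeta_j)f)_j$ and $T'f=((z_j-\zeta_j)f)_j$. The $j$th component of $T'-T$ is the restriction of $(I-P_W)z_j+\Pi_\sigma B_j$ to $W^-$. Hence \eqref{e:leak}, \eqref{e:small} and \eqref{e:cut} show that $\|T'-T\|_2^2=o(k^n)$. By \eqref{e:far}, all but at most $c_0$ eigenvalues of $T'^*T'$ are at least $\delta^2/2$. Since $Y(B^-,\zeta)\geq\frac12T^*T$, the min-max principle and Lemma~\ref{l:perturb} yield
\begin{equation}\label{e:minus}
Z_t(B^-,\zeta)\leq\tr e^{-\frac t2T^*T}\leq c_0+e^{-t\delta^2/4}\dim W+o(k^n).
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.} Integrate \eqref{e:split} over $F$, insert \eqref{e:lower}, \eqref{e:plus} and \eqref{e:minus}, multiply by $(t/k)^n$, and let $N\to\infty$. The result is
\[ \kappa(t)\,|F|\leq\Big(\frac{\pi L}n\Big)^n+\frac{C_F|F|}{n!}\,t^{3n}e^{-t\delta^2/4}. \]
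This holds for every $t\geq1$. Letting $t\to\infty$ gives \eqref{e:goal}, and hence \eqref{e:volume}.

\medskip\noindent\emph{Step 6: the ball.} Both sides of \eqref{e:volume} are invariant under translations and scale in the same way under dilations, so we consider the unit ball. Here $|\Omega|=\pi^n/n!$, and the functions $\sqrt{c_\alpha}z^\alpha$ with $c_\alpha=(n+|\alpha|)!/(\pi^n\alpha!)$ form an orthonormal basis. The operator $\sum_jH_j^*H_j$ is diagonal in this basis. For $|\alpha|=l$, and with $c_{\alpha-e_j}=0$ if $\alpha_j=0$, its eigenvalue is
\begin{equation}\label{e:ball}
\sum_j\Big(\frac{c_\alpha}{c_{\alpha+e_j}}-\frac{c_{\alpha-e_j}}{c_\alpha}\Big)=\frac{n-1}{l+n}+\frac1{(l+n)(l+n+1)}.
\end{equation}
These numbers decrease in $l$, so $\Lambda_{d_l}$ is the sum of \eqref{e:ball} over $|\alpha|\leq l$. This sum telescopes, and
\[ \Lambda_{d_l}=r_l\,\frac{l+n}{l+n+1}\sim\frac{l^{n-1}}{(n-1)!}\sim n\,(n!)^{-1/n}\,d_l^{1-1/n}. \]
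Thus equality holds in \eqref{e:volume}. \qed

\section{Membership in the Schatten classes}\label{s:schatten}

We will use the inequality $\|T|_V\|_2^2\leq\sum_{j\leq\dim V}s_j(T)^2$, valid for bounded $T$ and finite-dimensional $V$, together with the following remark on sequences.

\begin{lem}\label{l:holder}
Let $n\geq2$, $\theta=1-1/n$ and $c>0$. If $\lambda_j\geq0$ and $\sum_{j\leq N}\lambda_j\geq cN^\theta$ for all large $N$, then
\[ \liminf_{N\to\infty}\frac1{\log N}\sum_{j\leq N}\lambda_j^n\geq(c\theta)^n. \]
\end{lem}

\begin{proof}
Summation by parts gives $\sum_{j\leq N}\lambda_jj^{-\theta}\geq(c\theta-o(1))\log N$. By H\"older's inequality, the left side is at most $(\sum_{j\leq N}\lambda_j^n)^{1/n}(1+\log N)^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:schatten}]
Since $\dim E_{(0,1)}=n\dim E$, we have $\sum_{j\leq N}s_j(S)^2\geq\Lambda_{\lfloor N/n\rfloor}$. By Theorem~\ref{t:volume}, Lemma~\ref{l:holder} applies to $\lambda_j=s_j(S)^2$ with any $c<(n|\Omega|)^{1/n}/\pi$. This proves \eqref{e:log}. For the ball, the eigenvalue \eqref{e:ball} is $O(1/l)$ and has multiplicity $O(l^{n-1})$. Hence every $H_j$, and therefore $S$, lies in $\Sc_p$ for $p>2n$.
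\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:monomial}]
Since $\int|z_1\cdots z_n|^2d\mu>0$, the set $\{\min_j|z_j|\geq\rho\}$ has positive measure for some $\rho>0$. Thus $c_\alpha\leq C\rho^{-2|\alpha|}$, and $\Omega$ contains a polydisc. For every $a\in\Omega$ there is an $a'\in\Omega$ with $|a_j'|>|a_j|$ for all $j$. It follows that the series $\sum c_\alpha|z^\alpha|^2$ converges locally uniformly on $\Omega$, and that
\begin{equation}\label{e:series}
\sum_{\alpha\geq\gamma}(1+|\alpha|)^\nu c_\alpha|a^{\alpha-\gamma}|^2<\infty\qquad(a\in\Omega,\ \gamma\in\Nn,\ \nu\geq0).
\end{equation}
By the Cauchy--Schwarz inequality, the expansion $\sum f_\alpha z^\alpha$ of any $f\in\Hc$ converges locally uniformly on $\Omega$, and its sum $\hat f$ satisfies (A1).

Now let $S$ be bounded. Then
\[ \frac{c_\alpha}{c_{\alpha+e_j}}-\frac{c_{\alpha-e_j}}{c_\alpha}=\big\|H_j(\sqrt{c_\alpha}z^\alpha)\big\|^2\leq\|S\|^2, \]
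and so $c_\alpha/c_{\alpha+e_j}\leq(1+\alpha_j)\|S\|^2$. Let $\Dc$ consist of those $f\in\Hc$ for which $\sum(1+|\alpha|)|f_\alpha|^2/c_\alpha<\infty$. For such $f$, the expansion still converges in $L^2(d\mu)$ after multiplication by $z_j$ or $\bar z_j$. Hence $z_jf\in\Hc$ and $\widehat{z_jf}=z_j\hat f$, and $H_j$ agrees on $\Dc$ with its continuous extension from the polynomials. By \eqref{e:series}, the function $K_{a,\gamma}=\sum_{\alpha\geq\gamma}\binom\alpha\gamma c_\alpha\bar a^{\alpha-\gamma}z^\alpha$ lies in $\Dc$. So (A2) holds, and Theorems~\ref{t:volume} and~\ref{t:schatten} apply. The last assertion follows because the two conditions in \cite{HL} are equivalent to $S\in\Sc_p$ and $S\in\Sc_2$, respectively.
\end{proof}

In the remaining proof, Bergman's orthonormal basis of minimal functions \cite{Be} takes the place of the monomials. On Reinhardt domains, \eqref{e:moments} below reduces to the estimate of \c{C}elik and Zeytuncu \cite{CZ13} on which \cite{Le} is based.

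\begin{proof}[Proof of Theorem~\ref{t:hankel}]
We may assume that $0\in\Omega$ and $\varphi(0)=0$. Write $f_\alpha$ for the Taylor coefficients of $f$ at $0$, put $J_l=J_l(0)$, and let $H$ be the continuous extension of $H_{\bar\varphi}$ to $\Hc$. Its range is orthogonal to $\Hc$.

Taking inner products with the kernels $K_b$ shows that $P(\bar\varphi K_a)=\overline{\varphi(a)}K_a$. Therefore $\bar\varphi K_a=HK_a+\overline{\varphi(a)}K_a$. For small $a$ we have $K_a=\sum_\alpha\bar a^\alpha K_{0,\alpha}$ in norm, by the Cauchy estimates. Comparing coefficients in $L^2$ of each compact subset of $\Omega$, we find
\[ \bar\varphi K_{0,\alpha}=HK_{0,\alpha}+\sum_{\gamma\leq\alpha}\bar\varphi_\gamma K_{0,\alpha-\gamma}. \]
Thus for $f\in J_l$ we have $\varphi f\in\Hc$, $Hf=(I-P)(\bar\varphi f)$ and $P(\bar\varphi f)\in J_l$. The compressions of $\varphi$ and $\bar\varphi$ to $J_l$ are adjoint to each other, so they have the same Hilbert--Schmidt norm. Hence
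\begin{equation}\label{e:hl}
h_l:=\|H|_{J_l}\|_2^2=\|\varphi P_{J_l}\|_2^2-\|P_{J_l}\bar\varphi P_{J_l}\|_2^2=\|(I-P_{J_l})\varphi P_{J_l}\|_2^2.
\end{equation}

Order $\Nn$ by degree, and lexicographically within each degree. This order is compatible with addition. Applying the Gram--Schmidt process to the $K_{0,\alpha}$ in this order gives an orthonormal system $u_\alpha$, in which the $u_\alpha$ with $|\alpha|\leq l$ span $J_l$. The first nonzero Taylor coefficient of $u_\alpha$ is the one at $\alpha$. It is positive, and we call it $\sqrt{c_\alpha}$. If the coefficients of $f\in\Hc$ preceding $\alpha$ vanish, then $f$ is orthogonal to the earlier basis vectors, and so
\begin{equation}\label{e:coef}
f_\alpha=\inp f{K_{0,\alpha}}=\sqrt{c_\alpha}\,\inp f{u_\alpha}.
\end{equation}
Taking $f=z^\alpha$ and $f=u_\alpha$ shows that $\|z^\alpha\|^{-2}\leq c_\alpha\leq\|K_{0,\alpha}\|^2$. By the boundedness of $\Omega$ and the Cauchy estimates, there is therefore a $C\geq1$ with
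\begin{equation}\label{e:growth}
C^{-|\alpha|-1}\leq c_\alpha\leq C^{|\alpha|+1}.
\end{equation}

As $\Omega$ is connected and $\varphi$ is nonconstant, there is a first multiindex $\beta$ with $\varphi_\beta\neq0$, and $|\beta|\geq1$. The first nonzero coefficient of $\varphi u_\alpha$ is $\varphi_\beta\sqrt{c_\alpha}$, at the place $\alpha+\beta$. If $|\alpha|=l$, then $u_{\alpha+\beta}\perp J_l$. So \eqref{e:hl} and \eqref{e:coef} give
\begin{equation}\label{e:moments}
h_l\geq\sum_{|\alpha|=l}|\inp{\varphi u_\alpha}{u_{\alpha+\beta}}|^2=|\varphi_\beta|^2\sum_{|\alpha|=l}\frac{c_\alpha}{c_{\alpha+\beta}}.
\end{equation}
For $|\alpha|=l\geq1$, the inequality of arithmetic and geometric means and \eqref{e:growth} yield
\[ \frac1l\sum_{i=0}^{l-1}\frac{c_{\alpha+i\beta}}{c_{\alpha+(i+1)\beta}}\geq\Big(\frac{c_\alpha}{c_{\alpha+l\beta}}\Big)^{1/l}\geq C^{-4-|\beta|}. \]
We sum this over $|\alpha|=l$ and apply \eqref{e:moments} in the degrees $l+i|\beta|$. Since $h_l$ increases with $l$,
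\[ h_{(1+|\beta|)l}\geq\frac1l\sum_{i=0}^{l-1}h_{l+i|\beta|}\geq|\varphi_\beta|^2C^{-4-|\beta|}\,r_l. \]
For large $N$, take the largest $l$ with $d_{(1+|\beta|)l}\leq N$. Then $l$ is comparable to $N^{1/n}$, and $\sum_{j\leq N}s_j(H)^2\geq h_{(1+|\beta|)l}$. This proves \eqref{e:hankel} for large $N$. In particular $H\neq0$, so \eqref{e:hankel} holds for all $N$ after decreasing $c$. For $n\geq2$, Lemma~\ref{l:holder} shows that $H\notin\Sc_{2n}$.
\end{proof}

\end{document}
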